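# Infinitely many Lefschetz fibrations on simply connected minimal 4-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fibered knot $K$ of genus $g\ge2$, the knot surgery manifold $E(1)_K$ admits infinitely many pairwise nonisomorphic Lefschetz fibrations of genus $2g$. For every $h\ge3$, the elliptic surface $E(h+1)$ and infinitely many simply connected surfaces of general type each admit infinitely many of genus $h$. There is an analogous result for pencils. We also show that Park and Yun's fibrations on a given $E(2)_K$, obtained from Stallings twists, are all isomorphic.

## 1. Introduction

Lefschetz fibrations are over $S^2$, with one critical point in each singular fiber. Two are *isomorphic* if they differ by orientation-preserving diffeomorphisms of the total space and the base. In genus at least two, this means that their monodromy factorizations differ by Hurwitz moves and a global conjugation (Kas, Matsumoto; see [GS]). We ask how many isomorphism classes of one genus a fixed 4-manifold can carry.

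### Previous results

Park and Yun [PY] state that $E(2)_K$ has at least $2^r$ nonisomorphic fibrations of genus $4r+1$ when $K$ is a connected sum of $r$ Stallings twists of the square knot. The manifold and the genus change with $r$. They propose to obtain infinitely many fibrations on one manifold from infinitely many conjugates of the monodromy of $K$. Baykur [Ba] obtained any finite number of nonisomorphic pencils of equal genus on a suitable blow-up of any symplectic 4-manifold that is not rational or ruled.

The strongest result I know is due to Lee and Serván [LS]. For a ruled surface $X$ over a curve of genus $g\ge2$, they construct infinitely many pencils of genus $2g$ on $X$, and infinitely many fibrations of genus $2g$ on $X\#4\overline{\mathbb{CP}}{}^2$. These manifolds have $b_1\ge4$ and $b_2^+=1$, and the total spaces of the fibrations are not minimal. In the simply connected case, Lee and Serván obtain infinite families whose total spaces are only known to be homeomorphic. They ask whether a fixed manifold can carry an infinite family of odd genus.

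### New results

**Theorem A.** *Let $K\subset S^3$ be any fibered knot of genus $g\ge2$. Then $E(1)_K$ admits infinitely many pairwise nonisomorphic Lefschetz fibrations of genus $2g$. They arise by conjugating the monodromy of $K$.*

This applies to every knot in the main theorem of [PY]. The manifold $E(1)_K$ is simply connected. It is minimal by [U], being a fiber sum of two relatively minimal Lefschetz fibrations.

Let $X(h,m)$ be the double cover of $\mathbb P^1\times\mathbb P^1$ branched along a smooth curve of bidegree $(2h+2,2m)$. Let $Y(h)$ be the double cover of $\mathbb P^2$ branched along a smooth curve of degree $2h+2$. For $h\ge3$ and $m\ge2$, these surfaces are simply connected and minimal. We have $X(h,2)\cong E(h+1)$, and the others are of general type [GS, Ch. 7].

**Theorem B.** *Let $h\ge3$ and $m\ge2$.*

1. *$X(h,m)$ admits pairwise nonisomorphic Lefschetz fibrations $\pi_0,\pi_1,\pi_2,\dots$ of genus $h$. In particular, $E(n)$ admits infinitely many of genus $n-1$ for every $n\ge4$.*
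2. *$Y(h)$ admits infinitely many pairwise nonisomorphic Lefschetz pencils of genus $h$ with two base points.*

*In each family the maps coincide outside the preimage of a disc, so they share a regular fiber.*

To my knowledge, these are the first infinite families of fixed genus on a simply connected manifold, the first on a manifold with $b_2^+>1$, and the first families of fibrations on a minimal manifold. Theorem B answers the odd genus question of [LS] and covers every genus $h\ge3$.

The next result explains why Theorem A uses $E(1)$.

**Theorem C.** *Let $K$ be a fibered knot of genus at least two. Conjugate monodromies of $K$ give isomorphic Fintushel–Stern fibrations on $E(2)_K$. In particular, the $2^r$ fibrations constructed in [PY] are all isomorphic, as are those in the infinite family proposed there.*

The computation in [PY] shows that certain monodromy groups are *different subgroups* of the mapping class group. It does not exclude their being conjugate. All invariants used below are invariant under conjugation.

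I do not determine whether $E(2)_K$ has infinitely many fibrations of one genus by some other construction. The results concern smooth manifolds: unlike [LS], I do not claim that one symplectic form is compatible with a whole family.

The idea of varying the knot monodromy within its conjugacy class comes from [PY]. The use of the Johnson homomorphism to distinguish partial conjugates of a hyperelliptic fibration comes from [LS]. The new ingredients are a curve graph argument for Theorem A and a local modification that preserves the total space for Theorem B.

## 2. The Fintushel–Stern fibrations

Write $t_c$ for the right-handed Dehn twist about $c$. For a word $W$ in Dehn twists, $f(W)$ denotes the word with every letter conjugated by $f$.

Fix $g\ge2$ and $n\in\{1,2\}$. Let $q:\Sigma\to\mathbb P^1$ be a simple branched cover of degree $2n$, unbranched over $\infty$, with the following monodromy along a distinguished system of paths from $\infty$:

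- the critical values $e_0,\dots,e_{2g+1}$ have monodromy $(12)$;
- if $n=2$, these are followed by four more, with monodromies $(13),(13),(24),(24)$.

Then $\Sigma$ has genus $g$. Put $P=q^{-1}(\infty)$. Each path determines a *vanishing arc* in $\Sigma$ joining two points of $P$. Up to isotopy, these arcs are $\alpha_0,\dots,\alpha_{2g+1}$, followed by $\beta,\beta,\beta',\beta'$ if $n=2$.

Let $S\subset\Sigma$ be the complement of an open disc neighborhood of $\alpha_{2g+1}$ if $n=1$, or of $\beta\cup\alpha_{2g+1}\cup\beta'$ if $n=2$. Let $p:F\to\Sigma$ be the double cover branched at $P$ and trivial over $S$, with deck involution $\iota$. Thus $F=L\cup M\cup R$ has genus $2g+n-1$, and $L,R$ are copies of $S$ exchanged by $\iota$.

Let $\eta$ be the word of Dehn twists about the preimages of the vanishing arcs. For $n=1$ this is the Matsumoto–Cadavid–Korkmaz word. For $n=2$ it is the word
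$$\eta_{1,g}=t_{B_0}\cdots t_{B_{2g+1}}t_{b_{g+1}}^2t_{b'_{g+1}}^2$$
of [PY]. Indeed, the curves in [PY, Figure 1] are invariant under the half-turn about the vertical axis. They descend to arcs with the endpoints listed above, which occur around each endpoint in the order of the word.

For $u\in\operatorname{Mod}(S)$, let $\hat u\in\operatorname{Mod}(F)$ act by $u$ on $L$ and trivially elsewhere. Set
$$W_n(u)=\hat u(\eta^2)\cdot\eta^2 .$$

**Proposition 2.1** ([FS]; see also [Y]). *Identify the fiber surface of a genus $g$ fibered knot $K$ with $S$ by any orientation-preserving diffeomorphism, and let $u$ be the resulting monodromy. Then $W_n(u)$ is the factorization of a Lefschetz fibration on $E(n)_K$.*

We recall the proof, to make clear that the identification is arbitrary.

*Proof.* Put $\Psi=\hat u\iota\hat u^{-1}\iota$. The maps sending $(x,z)$ to $(x,z+i)$, $(\Psi x,z+1)$ and $(\iota x,-z)$ generate an action of $\mathbb Z^2\rtimes\mathbb Z/2$ on $F\times\mathbb C$. Let $X$ be the minimal resolution of the quotient.

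The part of $X$ coming from $L\cup R$ is $S^1\times(S^3\setminus\nu K)$. Capping $M$ with two discs gives the Kummer-type description of $E(n)$, so the part coming from $M$ is $E(n)$ minus a neighborhood of a regular elliptic fiber. The gluing is the standard one, independently of the identification with $S$. Thus $X=E(n)_K$.

The map $X\to\mathbb C/(\mathbb Z^2\rtimes\mathbb Z/2)=S^2$ has four singular fibers. Each is modeled on the resolution of $(F\times\Delta)/(\iota,-1)$, where $\Delta$ is a disc. Two are identified with this model by the identity, and two by $\hat u$.

The quotient $(F\times\Delta)/(\iota,-1)$ is a double cover of $\Sigma\times\Delta$ branched along $(\Sigma\times0)\cup(P\times\Delta)$. Deform this nodal curve to the graph of $\varepsilon q$. This replaces the resolution of each node by its smoothing, and changes neither the manifold nor the fibration near the boundary. The projection to $\Delta$ becomes a Lefschetz fibration with word $\eta$. ∎

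## 3. Proof of Theorem A

Take $n=1$ and put $a_i=p^{-1}(\alpha_i)$. The curve $C=a_{2g+1}$ is the core of the annulus $M$, and we now let $L,R$ denote its two sides.

The deck involution of $q$ preserves every $\alpha_i$. It lifts to an involution $\sigma$ of $F$ that commutes with $\iota$ and acts on each of $L,R$ as a hyperelliptic involution. Call a curve *symmetric* if its isotopy class is fixed by both $\iota$ and $\sigma$. All the $a_i$ are symmetric.

In $H_1(F;\mathbb Q)=H_1(S;\mathbb Q)^2$, the curves $a_0,\dots,a_{2g}$ are nonzero and span
$$\ker p_*=\{(x,-x)\}.$$
This holds because the loops $\alpha_i\cup\alpha_{2g+1}$, for $i\le 2g$, are nonseparating and span $H_1(\Sigma;\mathbb Q)$.

### 3.1. The invariant

Consider all nonseparating vanishing cycles of a fibration, for all vanishing paths, in one regular fiber. Define $\kappa$ to be the least $N$ such that some collection of them spans the rational first homology of the fiber and has all pairwise geometric intersection numbers at most $N$. This is an isomorphism invariant.

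The invariant is finite for $W_1(u)$. Indeed, $\det(u_*-1)=\pm\Delta_K(1)=\pm1$, so $\ker p_*$ and $\hat u_*(\ker p_*)$ together span $H_1(F;\mathbb Q)$. We will show that $\kappa(W_1(u))$ is unbounded as $u$ runs through the conjugates of the monodromy $\varphi$ of $K$.

### 3.2. Choosing the conjugate

Let $\Gamma=\operatorname{Mod}(S)/\langle t_{\partial S}\rangle=\operatorname{Mod}(\Sigma,*)$, and let $\mathcal C$ be the curve graph of $S$. We use the following known facts.

**(F1)** The graph $\mathcal C$ is Gromov hyperbolic. Pseudo-Anosov elements act loxodromically, and all other elements have bounded orbits [MM]. The action is acylindrical [Bo]. In particular, for each $\epsilon$, only finitely many elements move both of two sufficiently distant vertices by at most $\epsilon$.

**(F2)** There are arbitrarily many pairwise noncommensurable pseudo-Anosov elements $\psi\in\Gamma$ such that each fixed point of $\psi$ in $\partial\mathcal C$ has stabilizer exactly $\langle\psi\rangle$. Here *commensurable* means having conjugate nonzero powers. This holds for every nonelementary acylindrical action of a group with no nontrivial finite normal subgroup [DGO, §6], [H, §5]. Our group has none: such a subgroup of $\Gamma\le\operatorname{Aut}(\pi_1\Sigma)$ would centralize the inner automorphisms.

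Let $Y$ be a side of a curve in the mapping class group orbit of $C$. A curve $x$ crossing $\partial Y$ has a nonempty subsurface projection $\pi_Y(x)$ to the curve graph of $Y$. Put $d_Y(x,y)=\operatorname{diam}(\pi_Y(x)\cup\pi_Y(y))$. There is a constant $B$ with the following two properties.

**(F3)** The number $d_Y(x,y)$ is bounded in terms of the intersection number $i(x,y)$, uniformly in $Y$. It is at most $B$ if $i(x,y)=0$ [MM].

**(F4)** If $\partial Y$ and $\partial Y'$ cross, and $x$ crosses both, then $\min\{d_Y(x,\partial Y'),d_{Y'}(x,\partial Y)\}\le B$ [Be].

Regard $\sigma$ also as an element of $\Gamma$, and put
$$\mathcal H=\{x\in\mathcal C: d(x,\sigma x)\le B\}.$$

**Lemma 3.1.** *For every $D$ there is a conjugate $u$ of $\varphi$ such that $d(\mathcal H,u^k\mathcal H)\ge D$ whenever $u^k\ne1$ in $\Gamma$.*

*Proof.* Choose $\psi$ as in (F2), not commensurable with $\varphi$. Let $\xi^+$ and $\xi^-$ be its attracting and repelling points. Then $\sigma\xi^-\ne\xi^-$, and no nontrivial element of $\langle\varphi\rangle$ fixes $\xi^+$.

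We claim that $\xi^+$ has a neighborhood whose set of vertices $V$ satisfies $d(V,\varphi^kV)\ge D$ whenever $\varphi^k\ne1$. If not, there are vertices $x_j,y_j\to\xi^+$ and nontrivial $f_j\in\langle\varphi\rangle$ with $d(x_j,f_jy_j)<D$. Hence $f_jy_j\to\xi^+$. An element occurring infinitely often among the $f_j$ would fix $\xi^+$, so we may assume the $f_j$ are distinct.

If $\varphi$ is pseudo-Anosov, north–south dynamics makes a subsequence of $f_jy_j$ converge to a fixed point of $\varphi$. This is a contradiction.

Otherwise, fix a vertex $o$. Its $\langle\varphi\rangle$-orbit is bounded. The geodesics $[o,y_j]$ and $f_j[o,y_j]$ therefore start a bounded distance apart, and their other endpoints tend to $\xi^+$. They fellow travel the quasi-geodesic $(\psi^No)_{N\ge0}$ for longer and longer times. So there is an $\epsilon$ such that, for each $N$, all but finitely many $f_j$ move both $o$ and $\psi^No$ by at most $\epsilon$. This contradicts acylindricity and proves the claim.

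The set $\mathcal H$ does not accumulate at $\xi^-$, since $\sigma$ fixes all its accumulation points in $\partial\mathcal C$. By north–south dynamics, $\psi^N\mathcal H\subset V$ for large $N$. Lift $\psi$ to $\operatorname{Mod}(S)$ and take $u=\psi^{-N}\varphi\psi^N$. ∎

### 3.3. Separating the vanishing cycles

Fix $D>2B$ and take $u$ as in Lemma 3.1. Define subgroups of $\operatorname{Mod}(F)$ by
$$A=\langle\iota,t_{a_0},\dots,t_{a_{2g+1}}\rangle,\qquad Z=\langle\iota,t_C\rangle,\qquad Q=\langle Z,\hat u\rangle,\qquad G=\langle A,Q\rangle .$$
Every $f\in A$ commutes with $\iota$ and $\sigma$, so it takes symmetric curves to symmetric curves. Also $p\circ f$ is homotopic to $p$, because each $t_{a_i}$ covers a half twist supported in a disc of $\Sigma$.

**Lemma 3.2.** *The stabilizer of $C$ in $A$ is $Z$.*

*Proof.* Let $f\in A$ fix $C$. After multiplying by $\iota$ if necessary, assume that $f$ preserves $L$. Since $p\circ f\simeq p$, the class $f|_L\in\Gamma$ has trivial image in $\operatorname{Mod}(\Sigma)$. It therefore lies in the point-pushing subgroup $\pi_1(\Sigma,*)$, and it commutes with $\sigma$.

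The group $\pi_1(\Sigma,*)\rtimes\langle\sigma\rangle$ is Fuchsian, with $\sigma$ acting as a rotation of order two. No hyperbolic isometry commutes with such a rotation, so $f|_L=1$. Since $f$ commutes with $\iota$, also $f|_R=1$ in $\Gamma$. Thus $f$ is a power of $t_C$. ∎

**Lemma 3.3.** *Let $x,y\in\{a_0,\dots,a_{2g}\}$ and $\gamma\in G\setminus A$. Then $d_Y(x,\gamma y)\ge D-B$ for some $Y$.*

*Proof.* Write $\gamma=f_0w_1f_1\cdots w_mf_m$ with $f_k\in A$, $w_k\in Q$, and $m$ minimal. Then $m\ge1$, no $w_k$ lies in $Z$, and $f_k\notin Z$ for $0<k<m$. For $1\le k\le m$, put
$$\gamma_k=f_0w_1\cdots w_{k-1}f_{k-1},\qquad C_k=\gamma_kC .$$
Also put $C_0=x$ and $C_{m+1}=\gamma y$. Since $Q$ fixes $C$, for $1\le k\le m$ we have
$$\gamma_k^{-1}(C_{k-1},C_k,C_{k+1})=(c,\,C,\,w_kc')$$
with $c,c'$ symmetric. Both $c$ and $c'$ differ from $C$. This follows from Lemma 3.2, or, at the two ends, from the fact that $x$ and $y$ are nonseparating.

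A symmetric curve other than $C$ crosses $C$, because $\iota$ exchanges the two sides. Its projections to $L$ and $R$ are $\sigma$-invariant sets of diameter at most $B$, so they lie in $\mathcal H$.

Write $w_k=\hat u^r(\iota\hat u\iota)^sz$ with $z\in Z$. Since $w_k\notin Z$, at least one of $u^r,u^s$ is nontrivial in $\Gamma$. If $u^r\ne1$, then $\pi_L(c)\subset\mathcal H$ and $\pi_L(w_kc')\subset u^r\mathcal H$. If $u^s\ne1$, the same holds on $R$ with $u^s$. By Lemma 3.1, some side $Y_k$ of $C_k$ satisfies
$$d_{Y_k}(C_{k-1},C_{k+1})\ge D. \tag{1}$$

We show by induction that $x$ crosses $C_k$ and that $d_{Y_k}(x,C_{k+1})\ge D-B$. The case $k=1$ has just been proved. Suppose the statement holds for some $k<m$. Since $D-B>B$, (F3) shows that $x$ crosses $C_{k+1}$, and (F4) gives $d_{Y_{k+1}}(x,C_k)\le B$. Now (1) and the triangle inequality give the statement for $k+1$. The case $k=m$ proves the lemma. ∎

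*Proof of Theorem A.* Given $N$, use (F3) to choose $D>2B$ so large that $d_Y(x,y)\ge D-B$ forces $i(x,y)>N$. Take $u$ as above.

The monodromy group of $W_1(u)$ lies in $G$. Every nonseparating vanishing cycle therefore has the form $\gamma a_i$ with $\gamma\in G$ and $i\le2g$. Suppose that $\gamma_1a_{i_1},\dots,\gamma_\ell a_{i_\ell}$ have pairwise intersection numbers at most $N$. Lemma 3.3 gives $\gamma_1^{-1}\gamma_j\in A$ for every $j$. Since $A$ preserves $\ker p_*$, all their homology classes lie in the proper subspace $(\gamma_1)_*\ker p_*$.

Thus $N<\kappa(W_1(u))<\infty$. By Proposition 2.1, the invariant $\kappa$ takes infinitely many values on genus $2g$ fibrations of $E(1)_K$. ∎

## 4. Proof of Theorem B

The notation in this section is independent of that in §§2–3.

### 4.1. A local modification

Let $r(x)=\prod_{i=1}^4(x-\lambda_i)$, where the $\lambda_i$ are distinct and $|\lambda_i|<1$. Put
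$$T=\{(x,v):v^2=r(x),\ |x|\le1000\},\qquad T_0=T\cap\{|x|\le1\}.$$
The surface $T_0$ is a torus with two boundary components $b,b'$. Define
$$\mathcal Z=\{(s,y)\in T\times\mathbb C:|x(s)+y^2|\le500\},\qquad t(s,y)=x(s)+y^2 .$$
Then $t$ is a Lefschetz fibration of $\mathcal Z$ over a disc, with critical values $\lambda_1,\dots,\lambda_4$. Its fiber over $500$ is the double cover $y^2=500-x(s)$ of $T$. This fiber contains two disjoint copies $T_1,T_2$ of $T_0$.

**Lemma 4.1.** *Let $\psi$ be a diffeomorphism of $T$ supported in the interior of $T_0$. There is an orientation-preserving diffeomorphism $\Phi$ of $\mathcal Z$ with $t\circ\Phi=t$ near $\partial\mathcal Z$. On the fiber over $500$, it acts by $\psi$ on both $T_1$ and $T_2$, and by the identity elsewhere.*

*Proof.* Put $\delta(s)=x(s)-x(\psi s)$, so $|\delta|\le2$. Choose a smooth $\chi:[0,\infty)\to[0,1]$ equal to $0$ on $[0,10]$ and to $1$ on $[20,\infty)$, with $|\chi'|\le1/5$. Using the principal square root, define
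$$\Phi(s,y)=\Bigl(\psi s,\ y+\chi(|y|)\,y\bigl(\sqrt{1+\delta(s)/y^2}-1\bigr)\Bigr),$$
where the correction term is zero for $|y|\le10$.

For $|y|\ge10$, the function $y(\sqrt{1+\delta/y^2}-1)$ has modulus at most $0.2$, and its derivative has modulus at most $0.03$. The correction term is therefore a contraction in $y$. It follows that $\Phi$ is an orientation-preserving diffeomorphism of $T\times\mathbb C$.

If $s$ is outside the support of $\psi$, then $\Phi(s,y)=(s,y)$. If $|y|\ge20$, then $t(\Phi(s,y))=x(\psi s)+y^2+\delta(s)=t(s,y)$. At all remaining points, both $|t|$ and $|t\circ\Phi|$ are less than $410$. So $\Phi$ preserves $\mathcal Z$ and has the stated properties. ∎

Suppose a Lefschetz fibration $\pi_0:X\to S^2$ contains $(\mathcal Z,t)$ as a fibered piece. Replace $\pi_0$ by $t\circ\Phi$ on $\mathcal Z$ and leave it unchanged elsewhere. The result is a Lefschetz fibration **on the same smooth manifold $X$**, with the same critical values. Choose the four vanishing paths for $\mathcal Z$ inside the disc. Their vanishing cycles $a_1,\dots,a_4$ are replaced by $\Phi^{-1}(a_i)$, and the remaining letters of the factorization are unchanged.

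Let $\pi_k$ be the fibration obtained from $\psi=(t_bt_{b'}^{-1})^{-k}$. Its four new vanishing cycles are $f^k(a_i)$, where
$$f=t_{b_1}t_{b_1'}^{-1}\,t_{b_2}t_{b_2'}^{-1}$$
and $b_j,b_j'$ are the copies of $b,b'$ in $T_j$.

### 4.2. Finding the local model

**Lemma 4.2.** *The manifold $X(h,m)$ has a genus $h$ Lefschetz fibration $\pi_0$ with the following properties.*

1. *Its monodromy commutes with a hyperelliptic involution $\sigma$.*
2. *It contains $\mathcal Z$ as a fibered piece over a disc.*
3. *The twists for the critical values outside that disc generate the centralizer $\mathrm{SMod}$ of $\sigma$.*

*The manifold $Y(h)$ has a pencil with two base points, both outside $\mathcal Z$, whose blow-up has the same properties.*

*Proof.* Write the surface in affine coordinates as $v^2=P(y,t)$, and project to $t$. For $X(h,m)$, let $P$ range over the space $\mathcal V$ of polynomials with $\deg_y\le2h+2$ and $\deg_t\le2m$. For $Y(h)$, let $\mathcal V$ consist of the polynomials of total degree at most $2h+2$.

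For general $P\in\mathcal V$, the branch curve is smooth and has only simple tangencies with the lines $t=\text{const}$, at most one on each line. We obtain a Lefschetz fibration, or a pencil with two base points. The deck involution gives (1).

Define a linear subspace $\mathcal V'\subset\mathcal V$ as follows. For $X(h,m)$, require the coefficient of $t^{2m}$ to be constant in $y$. For $Y(h)$, require the homogeneous part of degree $2h+2$ to be a multiple of $y^{2h+2}$. In each case the linear system $\mathcal V'$ has a single base point, which lies on the line $t=\infty$. A general member is smooth at that point, and is smooth elsewhere by Bertini's theorem. It meets the line $t=\infty$ at that point with multiplicity $2h+2$.

Since $h\ge3$ and $m\ge2$, the polynomial $P_0=r(t-y^2)$ belongs to $\mathcal V'$. Over the compact region
$$\{|t|\le500,\ |t-y^2|\le1000\},$$
the surface $v^2=P_0$ is exactly $\mathcal Z$. In this region the branch curve is smooth, avoids $|t-y^2|=1000$, and has four simple tangencies over distinct interior points of the disc. This fibered piece therefore persists, up to isomorphism, under small perturbations of $P_0$.

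Perturb $P_0$ to a general $P_1\in\mathcal V'$. Then perturb $P_1$ by a much smaller amount to a general $P\in\mathcal V$. Property (2) holds. The tangency of order $2h+2$ splits into $2h+1$ simple tangencies near $t=\infty$. For suitable paths, their vanishing cycles form the standard $A_{2h+1}$ chain. The twists about this chain generate $\mathrm{SMod}$ by the Birman–Hilden theorem [FM, §9.4]. This gives (3). ∎

Apply §4.1 to this $\pi_0$. The modification takes place away from the base points, and isomorphic pencils have isomorphic blow-ups. For both parts of Theorem B, it therefore suffices to show that the monodromy groups
$$G_k=\bigl\langle\,\mathrm{SMod},\ f^kt_{a_i}f^{-k}\ (1\le i\le4)\,\bigr\rangle,\qquad k\ge0,$$
are pairwise nonconjugate.

### 4.3. Distinguishing the monodromy groups

Let $H$ be the integral first homology of the closed fiber, let $\omega\in\Lambda^2H$ be the symplectic class, and let $\mathcal I$ be the Torelli group. The Johnson homomorphism
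$$\tau:\mathcal I\to U=\Lambda^3H/(\omega\wedge H)$$
is equivariant under the mapping class group, and $U$ is free abelian of finite rank. Suppose a bounding pair $c,c'$ bounds a genus one subsurface containing a symplectic pair $\alpha,\beta$. Orient $c$ as part of the boundary of that subsurface. Then, up to a universal sign,
$$\tau(t_ct_{c'}^{-1})=\alpha\wedge\beta\wedge c .$$
See [J] or [FM, §6.6].

Choose the path from $500$ to $\lambda_1$ so that it crosses the unit circle once, and write $a=a_1$.

**Lemma 4.3.** *We have $f\in\mathcal I$, and $\xi=\tau(f)$ satisfies $t_a\xi\ne\xi$.*

*Proof.* The chosen path lifts to an arc in $T$ that crosses $T_0$ from $b$ to $b'$. The curve $a$ is the preimage of this arc in the fiber. Suitably oriented, it enters $T_1$ through $b_1$, leaves through $b_1'$, enters $T_2$ through $b_2'$, and leaves through $b_2$.

It meets each of these four curves once. They are therefore nonseparating, and $f$ is a product of two bounding pair maps. With the boundary orientations,
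$$a\cdot b_1=-\,a\cdot b_2=\pm1 .$$

Cutting $T_j$ along $a$ gives a one-holed torus. Let $V_j\subset H$ be its homology, with symplectic class $\omega_j$. Then $\xi=\pm(\omega_1\wedge b_1+\omega_2\wedge b_2)$, and hence
$$t_a\xi-\xi=\pm(\omega_1-\omega_2)\wedge a .$$

Write $H=V_1\oplus V_2\oplus V'$ as an orthogonal sum. Then $0\ne a\in V'$. Suppose that $(\omega_1-\omega_2)\wedge a=\omega\wedge w$, and let $w'$ be the $V'$-component of $w$. Comparing components in $\Lambda^2V_1\otimes V'$ gives $w'=a$. Comparing components in $\Lambda^2V_2\otimes V'$ gives $w'=-a$. This is impossible. ∎

The involution $\sigma$ acts by $-1$ on the torsion-free group $U$, so $\tau$ vanishes on $\mathcal I\cap\mathrm{SMod}$. There is thus a well-defined homomorphism
$$\Theta:\mathcal I\cdot\mathrm{SMod}\to U\rtimes\operatorname{Sp}(H),\qquad \Theta(\gamma\rho)=(\tau(\gamma),\rho_*)$$
for $\gamma\in\mathcal I$ and $\rho\in\mathrm{SMod}$. On the generators of $G_k$, it is given by
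$$\Theta(\rho)=(0,\rho_*),\qquad \Theta(f^kt_{a_i}f^{-k})=\bigl(k(\xi-t_{a_i}\xi),\,(t_{a_i})_*\bigr).$$
So $\Theta(G_k)$ is the image of $\Theta(G_1)$ under the endomorphism $(w,M)\mapsto(kw,M)$. Intersecting with $U$ gives
$$\tau(G_k\cap\mathcal I)=k\cdot\tau(G_1\cap\mathcal I).$$

The group $G_1$ contains $ft_af^{-1}t_a^{-1}$. By Lemma 4.3, $\tau(G_1\cap\mathcal I)$ is therefore nonzero. Let $d$ be the largest integer such that it lies in $dU$.

For $k\ge1$, the largest $N$ with $\tau(G_k\cap\mathcal I)\subset NU$ is $kd$. For $k=0$, this subgroup is zero. These properties are invariant under conjugation, so the $G_k$ are pairwise nonconjugate. This proves Theorem B. ∎

## 5. Proof of Theorem C

Return to the notation of §2, with $n=2$. For $\psi\in\operatorname{Mod}(S)$, let $\tilde\psi=\hat\psi\cdot\iota\hat\psi\iota$ be its lift to $F$. The following argument is in the spirit of Hilden's lifting theorem for threefold covers.

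**Lemma 5.1.** *For every $\psi\in\operatorname{Mod}(S)$, the word $\tilde\psi(\eta)$ is obtained from $\eta$ by Hurwitz moves.*

*Proof.* Let $\mathcal L\le\operatorname{Mod}(\Sigma,P)$ consist of the lifts through $q$ of diffeomorphisms that fix a neighborhood of $\infty$ pointwise and preserve the set of critical values. An element of $\mathcal L$ carries our vanishing arcs to those of another distinguished system of paths. It therefore changes the tuple of arcs by Hurwitz moves, with half twists as the letters.

The half twist along an arc lifts through $p$ to the Dehn twist about its preimage. It thus suffices to show that $\mathcal L$ contains the image of $\operatorname{Mod}(S)$.

Take a disc around $e_0,\dots,e_{2g}$ adapted to the distinguished paths. The part of its preimage on sheets 1 and 2 is isotopic to $S$. The standard half twists in this disc lift to twists about a chain $c_1,\dots,c_{2g}$ in $S$, so these twists lie in $\mathcal L$.

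Let $c_0$ be the lift to sheet 1 of the circle around $e_0,\dots,e_3$. It is a boundary component of a neighborhood of $c_1\cup c_2\cup c_3$. The twists $t_{c_0},\dots,t_{c_{2g}}$ are the Humphries generators of $\operatorname{Mod}(S)$ [FM, §4.4]. It remains to show that $t_{c_0}\in\mathcal L$.

Let $e',e''$ be the critical values of type $(24)$. They cyclically precede $e_0$. Take an adapted disc $\Delta$ around $e',e'',e_0,\dots,e_3$. Over $\Delta$, the cover is formed from four copies of $\Delta$. Sheets 1 and 2 are cross-glued along slits $[e_0,e_1]$ and $[e_2,e_3]$, and sheets 2 and 4 along a slit $[e',e'']$.

The circle $\partial\Delta$ has four lifts. The lift on sheet 1 is isotopic to $c_0$. Those on sheets 3 and 4 bound discs containing at most one point of $P$. Call the lift on sheet 2 $c$. Lifting $t_{\partial\Delta}$ gives
$$t_{c_0}t_c\in\mathcal L .$$

Now choose an arc in $\Delta$ from $e'$ to $e''$ which, together with the slit $[e',e'']$, bounds a disc containing the other two slits. Its preimage consists of two arcs and one closed curve, the latter lying on sheets 2 and 4. The half twist along the chosen arc lifts, up to isotopy, to the Dehn twist about this closed curve.

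Slide the sheet 4 half of the closed curve across its copy of the disc, onto the inner bank of the slit. That bank is glued to the outer bank on sheet 2. The curve now encircles all three slits on sheet 2, so it is isotopic to $c$ in $\Sigma\setminus P$. Hence $t_c\in\mathcal L$, and therefore $t_{c_0}\in\mathcal L$. ∎

*Proof of Theorem C.* Let $u'=\psi u\psi^{-1}$. Since $\tilde\psi\hat u\tilde\psi^{-1}=\widehat{u'}$, global conjugation gives
$$\tilde\psi\bigl(W_2(u)\bigr)=\widehat{u'}\bigl(\tilde\psi(\eta)^2\bigr)\cdot\tilde\psi(\eta)^2 .$$
By Lemma 5.1, this word is Hurwitz equivalent to $W_2(u')$.

The proof of [PY, Proposition 3.3] shows that the monodromies used there satisfy
$$\phi_{K_{p,q}}=t_{d_1}^{\,q}\,\phi_{K_{p+q,0}}\,t_{d_1}^{-q}.$$
For connected sums, the same identity applies to each summand. The fibrations they compare on a given $E(2)_K$ thus come from conjugate monodromies, and are isomorphic. ∎
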